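\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H^3}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cd}[1]{\textbf{(#1)}}
\numberwithin{equation}{section}

\title{Andreev's Theorem for polyhedra of arbitrary combinatorial type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an existence theorem for convex hyperbolic polyhedra with prescribed dihedral angles. The angles may be obtuse, and the vertices may have any valence and may be finite, ideal or hyperideal. If no two finite vertices are adjacent, we obtain a complete characterization by linear inequalities, which extends those of Rivin and Bao-Bonahon. We also disprove a conjecture of Zhou and establish a corrected form of it.
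\end{abstract}

\section{Introduction}
Let $P$ be an abstract polyhedron, that is, a cell decomposition of the sphere isomorphic to the boundary of a convex $3$-polytope. We write $V,E,F$ for its sets of vertices, edges and faces, and $\Gamma$ for its $1$-skeleton, which is $3$-connected. Take the open unit ball of $\R^3$ as the Klein model of $\Hy$. A \textbf{generalized polyhedron} of type $P$ is a convex polytope $Q\subset\R^3$, combinatorially identified with $P$, all of whose edges meet $\Hy$. A vertex is \emph{finite}, \emph{ideal} or \emph{hyperideal} according as it lies inside, on or outside the unit sphere. Each edge has a dihedral angle $\Theta(e)\in(0,\pi)$. We mostly use the exterior angles and their vertex sums,
\[
\alpha(e)=\pi-\Theta(e),\qquad \sigma(v)=\sum\nolimits_{e\ni v}\alpha(e).
\]
By the Gauss-Bonnet formula, $v$ is finite, ideal or hyperideal according as $\sigma(v)$ is less than, equal to or greater than $2\pi$. Following Thurston~\cite{Thurston}, one may also view $Q$ as a circle pattern on the Riemann sphere with overlap angles $\Theta$.

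Which functions $\alpha:E\to(0,\pi)$ are realized by generalized polyhedra of type $P$? Three classical theorems give answers in terms of linear inequalities. Andreev~\cite{Andreev} (see also~\cite{RHD,Atkinson}) treated non-obtuse angles, which force every finite vertex to be trivalent. Rivin~\cite{Rivin} allowed all angles but only ideal vertices, and Bao-Bonahon~\cite{BB} allowed ideal and hyperideal vertices.

Much less is known when finite vertices and obtuse angles occur together. Rivin-Hodgson~\cite{RH} characterized the polar metrics of compact polyhedra, but their theorem does not control the combinatorial type. D\'{\i}az~\cite{Diaz} showed that the set of realizable angles need not be convex. Zhou~\cite{Zhou} found linear conditions that admit obtuse angles and suffice for compact trivalent polyhedra. He also proposed a conjecture intended to unite his theorem with that of Bao-Bonahon. For compact polyhedra with vertices of higher valence, the angles are local coordinates~\cite{MM,Montcouquiol,Weiss}, and Li-Xiang~\cite{LX} recently proved that they determine the polyhedron. We know of no theorem that produces such polyhedra from linear conditions on the angles.

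The present paper gives one existence theorem for all these situations. A \textbf{split} of a connected graph is a partition of its vertices into two nonempty sides, each inducing a connected subgraph. The \emph{edges} of the split are those joining the two sides, and its \emph{weight} is the sum of $\alpha$ over these edges. The split is \emph{trivial} if one side is a single vertex. Splits of $\Gamma$ correspond to simple closed curves in the dual $1$-skeleton. A \emph{Euclidean polyhedron} of type $P$ is a convex polyhedron of that type in $\R^3$. We allow one of its vertices to lie at infinity, in which case the edges at that vertex are parallel rays.

\begin{theorem}\label{T1}
Let $P$ be any abstract polyhedron. Suppose that $\alpha:E\to(0,\pi)$ satisfies the following conditions:
\begin{itemize}
\item[\cd{r1}] Every nontrivial split of $\Gamma$ has weight greater than $2\pi$. If $|V|\geq7$, weight $2\pi$ is also permitted when one side has exactly two vertices.
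\item[\cd{r2}] For each $v\in V$, every nontrivial split of $\Gamma-v$ has weight greater than $\pi$.
\item[\cd{r3}] At each vertex, each exterior angle is smaller than the sum of the others.
\end{itemize}
Consider also the condition
\begin{itemize}
\item[\cd{e}] There is no Euclidean polyhedron of type $P$ whose exterior angles are at least $\alpha$ on every edge and whose vertex at infinity, if any, satisfies $\sigma(v)=2\pi$.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[$(a)$] If \cd{e} holds, then $\alpha$ is realized by a generalized polyhedron of type $P$.
\item[$(b)$] Condition \cd{e} is automatic if $|V|>|F|$, if $\sigma(v)>2\pi$ at some vertex, or if $\sigma(v)=2\pi$ at two vertices.
\item[$(c)$] If $\sigma(v)<2\pi$ at every vertex, then \cd{e} is also necessary, and the realization is compact and unique up to isometry.
\end{itemize}
\end{theorem}

\begin{remark}\label{R1}
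Condition \cd{e} plays the role of the sign of the Gram determinant of a tetrahedron. It cannot be omitted: on the octahedron, a constant $\alpha\in(\pi/3,\arccos\frac13]$ satisfies \cd{r1}--\cd{r3} but not \cd{e}.

At a vertex with $\sigma(v)\leq2\pi$, condition \cd{r2} follows from \cd{r1}. Indeed, let a nontrivial split of $\Gamma-v$ have weight $t$. If $v$ is adjacent to only one side, then $t\geq2\pi$. Otherwise, adding $v$ to either side gives two nontrivial splits of $\Gamma$ with total weight $2t+\sigma(v)\geq4\pi$. Equality would force $|V|=5$, where \cd{r1} is strict. Hence $t>\pi$.
\end{remark}

In the absence of compact edges the conditions are also necessary.

\begin{theorem}\label{T2}
Suppose that every edge of $P$ has an endpoint with $\sigma(v)\geq2\pi$. Then $\alpha$ is realized by a generalized polyhedron of type $P$ if and only if it satisfies \cd{r1}--\cd{r3}.
\end{theorem}

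Thus, if the type of each vertex is prescribed and no two finite vertices are adjacent, the realizable angles form a relatively open convex polytope. The characterizations of Rivin and Bao-Bonahon, both of which enter our proof, are the case without finite vertices. By~\cite{Diaz}, convexity can fail once compact edges are present.

For trivalent polyhedra Theorem~\ref{T1} takes the following form. A \emph{prismatic $k$-circuit} is a split of $\Gamma$ with $k$ edges, no two of which have a common endpoint.

\begin{theorem}\label{T3}
Let $P$ be trivalent with more than five faces. Suppose that $\Theta:E\to(0,\pi)$ satisfies the following conditions:
\begin{itemize}
\item[\cd{s1$^*$}] For each edge, the four adjacent edges satisfy $\sum\Theta(e_\mu)\leq2\pi$.
\item[\cd{s2}] At each vertex $\sum\Theta(e_\mu)>\pi$, and $\Theta(e_1)+\Theta(e_2)<\Theta(e_3)+\pi$ for every ordering of the three edges.
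\item[\cd{s3}] Each prismatic $k$-circuit satisfies $\sum\Theta(e_\mu)<(k-2)\pi$.
\end{itemize}
Then $\Theta$ is realized by a compact convex polyhedron of type $P$, unique up to isometry.
\end{theorem}

For these $P$, this contains the existence theorems of Andreev and Zhou (Remark~\ref{R2}). Zhou's conjecture~\cite[Conjecture 6.1]{Zhou} is the same statement with \cd{s1$^*$} weakened as follows:
\begin{itemize}
\item[\cd{s1}] If two non-triangular faces meet along an edge $e$, then in at least one of them the two edges adjacent to $e$ satisfy $\Theta(e_1)+\Theta(e_2)\leq\pi$.
\end{itemize}

\begin{theorem}\label{T4}
There is a function on the edges of the cube that satisfies \cd{s1}, \cd{s2} and \cd{s3} but is not realized by any compact hyperbolic cube.
\end{theorem}

As in~\cite{Zhou}, existence is obtained from topological degree theory and a Normal Family Theorem. Let $W\subset(0,\pi)^E$ be the convex set defined by \cd{r1}--\cd{r3}. For a compact polyhedron $Q$, let $\rho(Q)$ be the minimum over $v\in V$ of the hyperbolic diameter of the set of vertices other than $v$.

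\begin{theorem}\label{T5}
Let $\{Q_n\}$ be generalized polyhedra of type $P$ whose exterior angles converge to $\alpha\in W$. Modulo isometries, a subsequence converges to a generalized polyhedron of type $P$ in each of the following cases:
\begin{itemize}
\item[$(a)$] $\alpha$ satisfies $\sigma(v)>2\pi$ at some vertex, or each $Q_n$ has two vertices that are not finite;
\item[$(b)$] the $Q_n$ are compact and $\rho(Q_n)$ is bounded away from zero.
\end{itemize}
If the $Q_n$ are compact and $\rho(Q_n)\to0$, then $\alpha$ is the angle function of a Euclidean polyhedron of type $P$.
\end{theorem}

Here is the idea of the proof. After a normalization, the vertices converge and span a convex set $Q_\infty$. We must exclude three kinds of degeneration:
\begin{itemize}
\item[$\langle\mathbf{d1}\rangle$] the polar planes of two hyperideal vertices approach each other;
\item[$\langle\mathbf{d2}\rangle$] an edge escapes to the sphere at infinity;
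\item[$\langle\mathbf{d3}\rangle$] vertices merge inside $\Hy$, or the polyhedron flattens.
\end{itemize}
The main tool is a plane section placed close to the degeneration. The section is a convex polygon whose exterior angles approach values of $\alpha$, and this produces a split of forbidden weight. The argument never truncates hyperideal vertices. This matters because, as the angles move in $W$, finite vertices can cross polar planes. Degenerations of truncatable polyhedra were studied by Belletti~\cite{Belletti}, and inequalities on splits are used in~\cite{Rivin,BB,LX} to keep vertices apart.

Section~\ref{S2} deduces Theorem~\ref{T1} from Theorem~\ref{T5}. Section~\ref{S3} proves Theorems~\ref{T2}, \ref{T3} and~\ref{T4}. Section~\ref{S4} contains the estimates for limits, Section~\ref{S5} proves Theorem~\ref{T5}, and Section~\ref{S6} lists some open problems.

\section{Polyhedra from the viewpoint of manifolds}\label{S2}
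Equip $\R^{3,1}$ with the form $\ip xy=-x_0y_0+x_1y_1+x_2y_2+x_3y_3$. We identify $X\in\R^3$ with the ray through $(1,X)$, and a polytope with the cone over it. The isometry group $O^+(3,1)$ acts on cones, and the image of a generalized polyhedron is again called a generalized polyhedron. A vertex $v$ is represented by a vector $p_v$, and an ideal point $\xi$ by a future null vector. A face $A$ has a spacelike unit normal $N_A$ with $\ip{\cdot}{N_A}\leq0$ on $Q$, and
\[
\cos\alpha(e)=\ip{N_A}{N_B}\qquad\text{for }e=A\cap B.
\]
The \textbf{cap} of a non-finite vertex is $C_v=\{\xi\in\partial\Hy:\ip{p_v}{\xi}\geq0\}$. It is a point if $v$ is ideal. If $v$ is hyperideal, it is a closed disk bounded by the circle of the polar plane $p_v^\perp$.

\begin{lemma}\label{L21}
\begin{itemize}
\item[$(a)$] The vertices of a convex polytope in an open or closed half-space induce a connected subgraph. Hence a plane that meets the polytope and avoids its vertices determines a split.
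\item[$(b)$] The caps of a generalized polyhedron are pairwise disjoint.
\item[$(c)$] The angles of a generalized or Euclidean polyhedron satisfy \cd{r3}.
\end{itemize}
\end{lemma}
\begin{proof}
Part $(a)$ is standard. The half-space $\{\ip\cdot\xi\geq0\}$ misses $\Hy$, so it contains no edge. By $(a)$ it contains at most one vertex, which gives $(b)$. If $\sigma(v)<2\pi$, then $(c)$ is the triangle inequality for the spherical polygon formed by the face normals at $v$. Otherwise it follows from $\alpha<\pi$.
\end{proof}

The convex polytopes of type $P$ form a smooth manifold of dimension $|E|+6$ (Steinitz; see~\cite{Montcouquiol}), and the generalized polyhedra form an open subset. Since the normals $N_A$ span $\R^{3,1}$, the isometry group acts freely and properly. The quotient $M$ is therefore a smooth manifold of dimension $|E|$. The exterior angles define a smooth map
\[
f:M\longrightarrow(0,\pi)^E.
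\]
We shall use the following known results.

\begin{theorem}[Rivin~\cite{Rivin}, Bao-Bonahon~\cite{BB}]\label{TBB}
A function $\alpha:E\to(0,\pi)$ is realized by a generalized polyhedron without finite vertices if and only if the following hold in the dual $1$-skeleton. Every simple closed curve has weight at least $2\pi$, with equality only if it bounds a dual face. Every simple path that joins two vertices of a dual face, and is not contained in the boundary of that face, has weight greater than $\pi$. The realization is unique up to isometry.
\end{theorem}

\begin{theorem}[Montcouquiol~\cite{Montcouquiol}, Weiss~\cite{Weiss}]\label{TM}
The map $f$ is a local diffeomorphism at every compact polyhedron.
\end{theorem}

\begin{theorem}[Li-Xiang~\cite{LX}]\label{TLX}
Two compact convex polyhedra of type $P$ with the same angles are isometric.
\end{theorem}

The last result, from a recent preprint, is needed only for Theorem~\ref{T1}$(c)$ and the resulting uniqueness in Theorem~\ref{T3}. Let $W^\circ\subset W$ be the open set on which all the inequalities are strict.

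\begin{proposition}\label{P25}
Let $\alpha\in W$. If $\sigma(v)>2\pi$ at some vertex, or $\sigma(v)=2\pi$ at two vertices, then $\alpha$ is realized.
\end{proposition}
\begin{proof}
Let $W_1\subset W^\circ$ be the open subset where $\sigma(v)>2\pi$ for some $v$. Splits of $\Gamma$ have at least three edges, and splits of $\Gamma-v$ have at least two. So $W_1$ is a union of convex sets, one for each $v$, all containing $U=(2\pi/3,\pi)^E$. In particular it is connected.

By Theorem~\ref{T5}$(a)$, the map $f:f^{-1}(W_1)\to W_1$ is proper. By Theorem~\ref{TBB}, each point of $U$ has exactly one preimage, and by Sard's Theorem $U$ contains a regular value. Hence the mod $2$ degree is $1$, and every point of $W_1$ is realized.

For $\alpha$ as in the statement, $\alpha+1/n\in W_1$ when $n$ is large. Theorem~\ref{T5}$(a)$ applies to realizations of these functions and yields a realization of $\alpha$.
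\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T1} (assuming Theorem~\ref{T5} and Proposition~\ref{P51})}]
A Euclidean polyhedron has $\sigma(v)\leq2\pi$ at all vertices, with equality exactly at the vertex at infinity. This proves the last two cases of $(b)$. If its angle function $\beta$ satisfies $\beta\geq\alpha$, then $\beta\in W$, because \cd{r1} and \cd{r2} are monotone and \cd{r3} holds by Lemma~\ref{L21}. The first case of $(b)$ therefore follows from Proposition~\ref{P51}.

For $(a)$ we may assume, by Proposition~\ref{P25}, that $\sigma(v)\leq2\pi$ everywhere with at most one equality. We construct a function $\alpha'\geq\alpha$ by at most two linear motions. If there is no equality, move $\alpha$ towards the constant $\pi$ until some vertex sum reaches $2\pi$. If now exactly one vertex $v$ has sum $2\pi$, keep the angles at $v$ fixed and move all the others towards $\pi$ until a second sum reaches $2\pi$.

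Every vertex other than $v$ has at least two edges not containing $v$. Hence both motions stop before any angle reaches $\pi$, and both preserve \cd{r3}. Every nontrivial split has an edge not containing $v$, so $\alpha'\in W^\circ$. All vertex sums of $\alpha'$ are at most $2\pi$, and at least two are equal to $2\pi$.

The function $\alpha'$ is not Euclidean. At any other point of the segment $[\alpha,\alpha']$, a vertex sum equals $2\pi$ only if it does so for $\alpha$. By \cd{e}, the segment thus contains no Euclidean angle function. Let $Z$ be the closed set of all limits of $f(Q_n)$, where the $Q_n$ are compact and $\rho(Q_n)\to0$. Theorem~\ref{T5} shows that $[\alpha,\alpha']$ is disjoint from $Z$.

By Proposition~\ref{P25}, $\alpha'$ is realized by a polytope in the closed unit ball. Shrinking it slightly by a Euclidean homothety gives a compact polyhedron whose angle function $\beta\in W^\circ$ is so close to $\alpha'$ that $[\alpha,\beta]$ is disjoint from $Z$. On $(\alpha,\beta]$ all vertex sums are less than $2\pi$, so any realization is compact. The realized points of $(\alpha,\beta]$ form a nonempty subset, which is open by Theorem~\ref{TM} and closed by Theorem~\ref{T5}$(b)$. Hence all its points are realized. One more application of Theorem~\ref{T5}$(b)$ realizes $\alpha$.

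In $(c)$, compactness is clear and uniqueness is Theorem~\ref{TLX}. Suppose that $Q$ realizes $\alpha$ and that a bounded Euclidean polyhedron has angles $\beta\geq\alpha$. The segment $[\alpha,\beta]$ lies in $W$, and its vertex sums are less than $2\pi$. Use Theorem~\ref{TM} to lift it to $M$, starting at $Q$. By Schl\"afli's formula
\[
2\,d\mathrm{Vol}=\sum\nolimits_e\ell(e)\,d\alpha(e),
\]
where $\ell(e)$ is the length of $e$, the volume does not decrease along the lift. The convex hull of a point and a ball of radius $\rho$ has volume tending to zero with $\rho$, uniformly in the point. So $\rho$ stays away from zero, and by Theorem~\ref{T5}$(b)$ the lift extends over the whole segment. Thus $\beta$ is realized by a compact polyhedron $Q'$.

Small homothetic copies of the Euclidean polyhedron are hyperbolic polyhedra whose diameters tend to zero and whose angles tend to $\beta$. By Theorem~\ref{TM}, the same angles are also realized close to $Q'$. This contradicts Theorem~\ref{TLX}.
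\end{proof}

\section{Extending the classical characterizations}\label{S3}
The necessity part of Theorem~\ref{T2} rests on the following extension of Rivin's inequality.

\begin{lemma}\label{L31}
Let $Q\subset\R^3$ be any convex polytope. Consider a split whose edges all meet $\Hy$ and each of whose sides contains a vertex outside $\Hy$. Then its weight is at least $2\pi$, with equality only if one side is a single ideal vertex.
\end{lemma}
\begin{proof}
Let $K$ be an intersection of finitely many closed half-spaces of $\Hy$ with nonempty interior, and let $\overline K$ be its closure in the closed ball. A \emph{belt} of $K$ is a cyclic sequence $A_1,\dots,A_k$ of $k\geq3$ distinct faces in which consecutive faces share an edge. Choose an interior point on each of these $k$ edges and join consecutive points by segments. The resulting curve divides $\partial\overline K$ into two disks. We prove two assertions by induction on $k$.
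\begin{itemize}
\item[$(i)$] Each of the $k$ exterior angles is smaller than the sum of the others.
\item[$(ii)$] If both disks contain ideal points, the sum of the angles is at least $2\pi$. In case of equality, the $k$ faces have a common ideal point in $\overline K$.
\end{itemize}
Let $R\supset K$ be the intersection of the $k$ half-spaces of the belt. Radial projection from an interior point of $K$ is a homeomorphism $\partial\overline K\to\partial\overline R$ that fixes the curve and the ideal points of $\overline K$. There are three cases.

\emph{Case 1: $R$ has an edge $g$ between two non-consecutive faces.} Then $g$ divides the belt into two shorter belts of $R$. Combining $(i)$ for these two belts gives $(i)$. The disk containing $g$ consists of one disk from each shorter belt together with two compact triangles. So under the hypothesis of $(ii)$, one of the shorter belts has ideal points in both its disks, and has weight at least $2\pi$. By $(i)$ for the other one, the original belt has strictly larger weight.

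\emph{Case 2: there is no such edge, and $R$ has a vertex in $\Hy$.} All $k$ faces then meet at this vertex, so $(i)$ is the triangle inequality for a spherical polygon. One disk is a union of compact triangles, so $(ii)$ is vacuous.

\emph{Case 3: the $k$ edges of $R$ are complete geodesics.} Their convex hull is an ideal polyhedron having the same belt and the same angles along it. By Theorem~\ref{TBB} the weight is at least $2\pi$, which also gives $(i)$. If equality holds, all $k$ edges end at one ideal point. This is the only ideal point in one of the disks of $\partial\overline R$, so under the hypothesis of $(ii)$ it belongs to $\overline K$.

Now take $K=Q\cap\Hy$. The split gives a belt whose curve lies in $\Hy$. Each component of its complement in $\partial Q$ contains a point outside $\Hy$, and hence meets the unit sphere. By radial projection, both disks of $\partial\overline K$ contain ideal points, and $(ii)$ applies. In case of equality, one ideal point lies on all edges of the split. It is then a vertex, and it forms a whole side because $\Gamma$ has no cut vertex.
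\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T2}}]
At least two vertices satisfy $\sigma(v)\geq2\pi$, so sufficiency follows from Proposition~\ref{P25}. Conversely, let $Q$ realize $\alpha$. Condition \cd{r3} holds by Lemma~\ref{L21}. Each side of a nontrivial split contains an edge, and therefore a non-finite vertex. Thus Lemma~\ref{L31} gives \cd{r1}, with strict inequalities.

It remains to check \cd{r2} for a nontrivial split of $\Gamma-v$. By Remark~\ref{R1} we may assume that $v$ is hyperideal and adjacent to both sides. The edges of the split then form a path of distinct faces $A_0,\dots,A_k$, of which only $A_0$ and $A_k$ contain $v$. Cut $Q$ by the polar plane, setting
\[
\widehat Q=Q\cap\{\ip\cdot{p_v}\leq0\},
\]
and call the new face $T$.

Every edge of the split has a non-finite endpoint $w\neq v$, and so contains a point of $C_w$. Since $C_w\cap C_v=\emptyset$, part of this edge survives as an edge of $\widehat Q$ meeting $\Hy$. The faces $A_0$ and $A_k$ consequently contain points of $\Hy$ on both sides of the polar plane. They meet $T$ orthogonally, along edges that meet $\Hy$.

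Hence $T,A_0,\dots,A_k$ defines a split of $\widehat Q$, whose weight is that of the given split plus $\pi$. Non-finite vertices chosen from the two original sides remain vertices of $\widehat Q$. They are separated by the new split and do not lie on $T$. Each side also contains a vertex of $T$, so the new split is nontrivial. By Lemma~\ref{L31} its weight exceeds $2\pi$, which proves \cd{r2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T3}}]
Here $|V|=2|F|-4$, so $|V|\geq8$ and $|V|>|F|$. Condition \cd{s2} says that \cd{r3} holds and that all vertex sums are less than $2\pi$. By Remark~\ref{R1} and Theorem~\ref{T1}, we need only verify \cd{r1}.

We use induction on the number of edges of a nontrivial split. If one side has two vertices, apply \cd{s1$^*$}. If the split is a prismatic circuit, apply \cd{s3}. Otherwise both sides have at least three vertices, and two edges of the split share a vertex $u$. Moving $u$ to the other side gives a nontrivial split with fewer edges, and its weight is strictly smaller by \cd{r3}. The original weight therefore exceeds $2\pi$.
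\end{proof}

\begin{remark}\label{R2}
Zhou's theorem~\cite[Theorem 1.3]{Zhou} assumes \cd{s2}, assumes \cd{s3} for $k=3,4$, and requires $\Theta(A\cap C)+\Theta(A\cap D)\leq\pi$ whenever $C,D$ are non-adjacent neighbours of a face $A$. If $C,D$ are adjacent but have no common vertex with $A$, the same inequality follows from \cd{s3} with $k=3$. This gives \cd{s3} for $k\geq5$, and \cd{s1$^*$} for edges that lie on no triangle. For an edge of a triangle, \cd{s1$^*$} follows from \cd{s2} and the prismatic $3$-circuit around that triangle. So his hypotheses, and in particular Andreev's, imply those of Theorem~\ref{T3}.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem~\ref{T4}}]
In Klein coordinates $(x,y,z)$, let $R$ be the intersection of the six half-spaces
\[
A:\ x\geq0,\quad A':\ x+y\leq\tfrac34,\quad B:\ y\geq x,\quad B':\ y\leq\tfrac12,\quad C:\ z\leq y,\quad D:\ z\geq-y.
\]
Its vertices are $(0,0,0)$, $(0,\frac12,\pm\frac12)$, $(\frac14,\frac12,\pm\frac12)$ and $(\frac38,\frac38,\pm\frac38)$, all of which lie in $\Hy$. Combinatorially, $R$ arises from the cube with pairs of opposite faces $\{A,A'\},\{B,B'\},\{C,D\}$ by contracting the edge $AB$.

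Give each of the twelve edges of this cube the exterior angle between the corresponding planes. The half-space $n\cdot X\leq h$ has unit normal $(h,n)/\sqrt{|n|^2-h^2}$. We find $\alpha(AB)=3\pi/4$ and
\[
\cos\alpha(CA)=0,\quad\cos\alpha(CA')=-\sqrt{8/23},\quad\cos\alpha(CB)=1/2,\quad\cos\alpha(CB')=-\sqrt{2/3},
\]
with the same values for $D$ in place of $C$. In particular,
\begin{equation}\label{E31}
\Theta(CA),\ \Theta(CA')\leq\pi/2,\qquad\Theta(CA)+\Theta(CA')<\pi,\qquad\Theta(CB)+\Theta(CB')<\pi.
\end{equation}

The last two inequalities give \cd{s1} for the edges of $C$ and $D$. Each remaining edge lies on $A$ or $A'$, and there the first inequalities give \cd{s1}. The cube has exactly three prismatic circuits. Two of them satisfy \cd{s3} by~\eqref{E31}. The third consists of four planes orthogonal to $z=0$, and its angles are those of a compact hyperbolic quadrilateral. Finally, \cd{s2} holds at the six trivalent vertices of $R$. It also holds at the two ends of $AB$, where the exterior angles are $3\pi/4,\pi/2,\pi/3$.

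The polar metric of a compact polyhedron is obtained by gluing the spherical polygons formed by the face normals at its vertices. For $R$, the polygon at the origin is the convex quadrilateral $N_AN_CN_BN_D$. Its diagonal $N_AN_B$ divides it into two triangles with sides $3\pi/4,\pi/2,\pi/3$. A compact cube with the above angles would therefore have the same polar metric as $R$. But by Rivin-Hodgson~\cite{RH}, the polar metric determines a compact convex polyhedron up to isometry, and $R$ has only seven vertices.
\end{proof}

\section{Prior estimates for polyhedra}\label{S4}
Throughout this section $\{Q_n\}$ is a sequence of polyhedra of type $P$ whose angles converge to $\alpha\in W$. We treat two settings together.
\begin{itemize}
\item In the hyperbolic setting, $\mathbb X=\Hy$ and the $Q_n$ are generalized polyhedra.
\item In the Euclidean setting, $\mathbb X=\R^3$. The $Q_n$ are either Euclidean polyhedra, or compact hyperbolic polyhedra magnified from the origin by factors tending to infinity. In the latter case they keep their hyperbolic angles.
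\end{itemize}
We pass to subsequences freely. In particular, the vertex rays converge to rays $p_v$, which span a convex set $Q_\infty$. The half-spaces of the faces converge to half-spaces containing $Q_\infty$, and we call their boundaries the \emph{limit planes}. In both settings the following holds.
\begin{itemize}
\item[$(*)$] If the limit planes of two adjacent faces $A,B$ both meet $\mathbb X$, then their unit normals in $\mathbb X$ satisfy $\ip{N_A}{N_B}=\cos\alpha(A\cap B)$. In particular, these planes are distinct.
\end{itemize}

\begin{lemma}\label{L41}
Assume $Q_n\subset\{x_0\geq0\}$. Let planes $\Pi_n\to\Pi$ determine a fixed split, and let $E'$ be a set of edges of this split. Suppose that the faces containing the edges of $E'$ satisfy one of the following:
\begin{itemize}
\item[$(\mathrm A)$] their limit planes contain a line $L$ that meets $\mathbb X$ and crosses $\Pi$ at a point of $\R^3$;
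\item[$(\mathrm B)$] $\mathbb X=\Hy$, their limit planes meet $\Hy$ and pass through an ideal point $\xi\notin\Pi$, and the sections $Q_n\cap\Pi_n$ stay in a compact set of rays on which $\ip\cdot\xi<0$.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[$(a)$] If $E'$ contains all edges of the split, then the split is trivial and has weight $2\pi$.
\item[$(b)$] Suppose $Q_\infty$ contains a point $d$ that is not on $L$ in case $(\mathrm A)$, or lies in $\xi^\perp\setminus\R\xi$ in case $(\mathrm B)$. Then $E'$ has weight at most $\pi$, and every vertex has at least two edges outside $E'$.
\end{itemize}
\end{lemma}
\begin{proof}
The limit normals lie on a unit circle. In case $(\mathrm A)$ it consists of the unit vectors orthogonal to $L$. In case $(\mathrm B)$ it is the unit circle of the Euclidean plane $\xi^\perp/\R\xi$.

Identify $\Pi_n$ with $\Pi$ by projecting from a point of $L\setminus\Pi$, or from $\xi$. There is a Euclidean affine chart of $\Pi$ in which the traces of the limit planes have exactly these normals. In case $(\mathrm B)$ it is $\{\ip\cdot\xi=-1\}$. In case $(\mathrm A)$ it is $z+L^\perp$, projected to $\Pi$, where $z=L\cap\Pi$. For large $n$ the edges of $E'$ cross $\Pi_n$ inside this chart; in case $(\mathrm A)$ this is because, by $(*)$, the crossing points tend to $z$.

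These crossing points are thus vertices of a convex planar region, and its outward normals at distinct vertices fill arcs with disjoint interiors. In the limit, each $e\in E'$ gives an arc of length $\alpha(e)$ between the normals of its two faces. These arcs have disjoint interiors, and two edges of a common face give consecutive arcs.

In $(a)$ the arcs fill the circle, so the weight is $2\pi$. By \cd{r1}, the split is trivial unless one side consists of the ends $u,u'$ of an edge $A\cap B$. In that case the other edges at $u$ and the other edges at $u'$ fill the two arcs between $N_A$ and $N_B$. One of these arcs has length $\alpha(A\cap B)$, which contradicts \cd{r3}.

In $(b)$ the inequalities $\ip{N_A}{d}\leq0$ confine the normals to a closed half-circle. Each arc is shorter than $\pi$, so it also lies in this half-circle, and the weight is at most $\pi$. Suppose that all edges at some vertex, except possibly $A\cap B$, belong to $E'$. Their arcs join up to form an arc from $N_A$ to $N_B$ in the half-circle. Its length is $\alpha(A\cap B)$, which again contradicts \cd{r3}.
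\end{proof}

In the next two lemmas we assume that $Q_n\subset\{x_0\geq0\}$ and that $Q_\infty$ lies in an affine chart of projective space. Dimensions are those of $Q_\infty$ as a polytope in that chart.

\begin{lemma}\label{L42}
Suppose $Q_\infty$ is a nondegenerate segment on a line $L$ meeting $\mathbb X$. Then all vertices except one, say $v$, converge to the same endpoint, and $\sigma(v)=2\pi$.
\end{lemma}
\begin{proof}
Order the vertices $v_1,\dots,v_m$ of $Q_n$ by an affine function that is nonconstant on $L$, slightly perturbed to break ties. Suppose that $v_k$ and $v_{k+1}$ do not converge to the same endpoint. Then we can separate them by level planes $\Pi_n$ whose limit crosses the segment at an interior point $z$. If a face meets $\Pi_n$, its limit plane supports the segment at $z$ and so contains $L$. By Lemma~\ref{L41}$(a)$, the split is trivial and has weight $2\pi$.

It follows that $v_2,\dots,v_{m-1}$ converge to one endpoint, and so does $v_1$ or $v_m$. The remaining vertex converges to the other endpoint, and the same argument gives its vertex sum.
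\end{proof}

The following regularity statement deals with $\langle\mathbf{d3}\rangle$.

\begin{lemma}\label{L43}
Suppose that for any two distinct $u,v\in V$ the possibly degenerate segment $[p_u,p_v]$ meets $\mathbb X$. Then one of the following holds:
\begin{itemize}
\item[$(i)$] $Q_\infty$ is a polytope of type $P$ with vertices $p_v$;
\item[$(ii)$] all vertices, with at most one exception, converge to a single point of $\mathbb X$, and an exceptional vertex $v$ has $\sigma(v)=2\pi$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\dim Q_\infty\leq1$, the hypothesis and Lemma~\ref{L42} give $(ii)$. Assume $\dim Q_\infty\geq2$. If the ends of an edge have distinct limits, the limit segment meets $\mathbb X$. By $(*)$ it lies on two distinct supporting planes of $Q_\infty$, and therefore in an edge of $Q_\infty$. Since $\Gamma$ is connected, every $p_v$ lies on an edge of $Q_\infty$.

Suppose $Q_\infty$ is a polygon. On three different sides choose interior points $z_1,z_2,z_3$, none of which is one of the $p_v$. They divide the boundary into three arcs, and hence divide $V$ into three nonempty classes. Let $E_i$ be the set of edges whose limits pass through $z_i$. A plane through $z_i$ and $z_j$, transverse to the polygon, determines the split that has one class as a side and $E_i\cup E_j$ as its edges. Lemma~\ref{L41}$(b)$ applies to each $E_i$, so each of these three splits has weight at most $2\pi$.

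If $|V|\leq6$, condition \cd{r1} forces every class to be a single vertex, which is impossible because $|V|\geq4$. If $|V|\geq7$, some class has at least three vertices. By \cd{r1}, the other two classes are then single vertices $u,u'$. All edges at $u$ other than $uu'$ lie in one set $E_i$, contrary to Lemma~\ref{L41}$(b)$.

Hence $\dim Q_\infty=3$. We claim that each vertex $y$ of $Q_\infty$ is the limit of only one $v\in V$. If $y\notin\mathbb X$, this is part of the hypothesis. If $y\in\mathbb X$, choose a plane $\Pi$ separating $y$ from all the other limit points. Consider the convex cone with apex $y$ over the polygon $Q_n\cap\Pi$. Its face planes converge to the limit planes of the corresponding faces of $Q_n$. So its exterior angles, measured in $\mathbb X$, converge to the values of $\alpha$ on the split determined by $\Pi$.

These cones contain a fixed open set of directions. Their convex polygons of normals therefore lie in a fixed spherical disk of radius less than $\pi/2$, and have perimeter at most that of the disk. Thus the split has weight less than $2\pi$, and it is trivial by \cd{r1}. The side away from $y$ has at least three vertices, so the claim follows.

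Suppose some $p_v$ lies in the interior of an edge of $Q_\infty$. The vertices with limit in the interior of this edge are adjacent only to one another and to the two vertices converging to its ends. This contradicts $3$-connectivity. So $v\mapsto p_v$ is a bijection onto the vertices of $Q_\infty$, and edges go to edges.

The boundary of a face of $P$ now becomes a cycle of edges of $Q_\infty$ in a supporting plane, which must be the whole boundary of a face of $Q_\infty$. By $(*)$, adjacent faces of $P$ give distinct adjacent faces of $Q_\infty$. Consequently every face of $Q_\infty$ occurs, and $(i)$ holds.
\end{proof}

The last estimate excludes $\langle\mathbf{d1}\rangle$.

\begin{lemma}\label{L44}
In the hyperbolic setting, let $v,w$ be hyperideal in every $Q_n$. Then the distance $2\delta_n$ between their polar planes is bounded away from zero.
\end{lemma}
\begin{proof}
Assume $\delta_n\to0$. Let $e_0,\dots,e_3$ be the standard basis of $\R^{3,1}$, and fix a third vertex $u$. After an isometry, the unit vectors representing $v$ and $w$ in $Q_n$ are
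\[
\pm\cosh\delta_n\,e_3+\sinh\delta_n\,(\cosh s\,e_0-\sinh s\,e_1)
\]
with $s=0$, and $u$ has $x_2=0$ and $x_1\geq0$. Translate along the $x_1$-axis so that $s$ increases. Stop as soon as either $\sinh\delta_n\cosh s=1$ or $u$ has $x_1=0$. In the limit,
\[
p_v=e_3+c\,\xi,\qquad p_w=-e_3+c\,\xi,\qquad\xi=e_0-e_1,\quad 0\leq c\leq1.
\]

\emph{Case 1: $c=0$.} The caps of $v$ and $w$ tend to complementary hemispheres. By Lemma~\ref{L21}$(b)$, all other vertices converge to points of the closed ball, so $Q_n\subset\{x_0\geq0\}$ for large $n$. Since $\pm e_3\in Q_\infty$, every limit plane contains $e_3$. By the stopping rule, $p_u$ lies on the line $L$ spanned by $e_0$ and $e_3$.

Suppose an edge of $\Gamma-v-w$ had one limit end on $L$ and the other off $L$. Its limit would meet $\Hy$, and the limit planes of its two faces would coincide, contradicting $(*)$. As $\Gamma-v-w$ is connected, all vertices converge to points of $L$. Each face has a vertex other than $v,w$, so all limit planes contain $L$.

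Now take planes $x_3=h_nx_0$, slightly tilted if necessary, that cut off $v$ and exactly one more vertex. The numbers $h_n$ can be chosen bounded. These planes determine a nontrivial split, contrary to Lemma~\ref{L41}$(a)$.

\emph{Case 2: $c>0$.} The limit caps of $v$ and $w$ are disks tangent at $\xi$. A third disk containing $\xi$ would overlap one of them. So each remaining vertex either converges to $\xi$ or has $\ip{p}{\xi}<0$ for its limit $p$. Call the latter vertices \emph{inner}. The vertex $u$ is inner, because $p_u$ has $x_1\geq0$.

Suppose a face has an inner vertex and its limit plane contains $\xi$. This plane meets $\Hy$, and its normal $N$ satisfies $\ip N\xi=0$ and $\ip N{\pm e_3+c\xi}\leq0$. Hence $N=\pm e_2$ modulo $\xi$. By $(*)$, no two such faces are adjacent.

In particular, no inner vertex is adjacent to a vertex converging to $\xi$. Since $\Gamma-v-w$ is connected, all vertices other than $v,w$ are inner. For small $\varepsilon>0$ and large $n$, the half-space $\{\ip\cdot\xi+\varepsilon x_0>0\}$ then contains only the vertices $v$ and $w$. By Lemma~\ref{L21}$(a)$, $vw$ is an edge. Each of its two faces has an inner vertex and a limit plane containing $p_v+p_w=2c\,\xi$. This is a contradiction.
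\end{proof}

\section{Normal Family Theorem for polyhedra}\label{S5}
\begin{proof}[\textbf{Proof of Theorem~\ref{T5}}]
First assume $(a)$ or $(b)$. We may suppose that each vertex is of the same kind in all $Q_n$.

\medskip
\emph{Step 1: normalization.} Choose distinct vertices $v,w,u$. Take $v$ non-finite if there is a non-finite vertex, and take $w$ non-finite as well if there are two. The segment $vw$ meets $\Hy$ by Lemma~\ref{L21}$(b)$. Move it onto the $x_3$-axis, directed upwards from $v$ to $w$, and parametrize this axis by signed hyperbolic length.

Let $t_v,t_w\in[-\infty,\infty]$ be the positions of $v,w$, where a hyperideal vertex is represented by the foot of its polar plane. Let $t_u$ be the position of the orthogonal projection of $u$ if $u$ is finite, and of some point of $C_u$ otherwise. In the latter case the two poles lie in $C_v$ and $C_w$, so $t_u$ is finite in any event. Translate along the axis so that
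\begin{equation}\label{E51}
\max\{t_v,\min\{t_u,t_w\}\}=0.
\end{equation}
Then $t_v\leq0$. Also $t_w\geq0$, except possibly when $t_v=0$, the vertex $v$ is hyperideal and all other vertices are finite. We may assume that $t_w\geq0$ for all $n$ or $t_w<0$ for all $n$.

The caps of $v$ and $w$ are at most hemispheres, and any other cap is smaller than a hemisphere because it misses both poles. Hence all limit vertices have $x_0\geq0$, and by Lemma~\ref{L44} at most one has $x_0=0$. After one further fixed isometry, $Q_\infty$ is therefore a polytope in $\R^3$. The axis and its poles are carried along by this isometry.

For an ideal point $\xi$, put
\[
V_\xi=\{a\in V:\ip{p_a}\xi\geq0\},\qquad S_\xi=\{a\in V:p_a=\xi\}.
\]
The vertices of $V_\xi\setminus S_\xi$ have hyperideal limits whose caps contain $\xi$. By Lemma~\ref{L44}, there is at most one of them.

\medskip
\emph{Step 2: $V_\xi\neq V$, and if $V_\xi=S_\xi$ then $|V\setminus V_\xi|\geq2$.} Suppose $V_\xi=V$. If $t_w\geq0$, then $v$ and $w$ can both lie in $V_\xi$ only when their caps tend to complementary hemispheres, which Lemma~\ref{L44} forbids. If $t_w<0$, then $w\in V_\xi$ forces $\xi$ to be the south pole, and all vertices other than $v$ converge to it. Lemma~\ref{L42} gives $\sigma(v)=2\pi$. Since $v$ is hyperideal and all other vertices are finite, neither $(a)$ nor $(b)$ holds. This contradiction shows that $V_\xi\neq V$.

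Suppose next that $V_\xi=S_\xi$ omits only one vertex. Then two of $u,v,w$ converge to $\xi$, so $\xi$ is a pole. If it is the north pole, these two must be $u$ and $w$, so $t_u,t_w\to\infty$, contrary to~\eqref{E51}. If it is the south pole and $t_v\to-\infty$, then $\min\{t_u,t_w\}=0$, so neither $u$ nor $w$ converges to $\xi$. If it is the south pole and $t_v$ is bounded, then $w$ converges to $\xi$. So $t_w<0$, and $v\in V_\xi\setminus S_\xi$. Each case is a contradiction.

\medskip
\emph{Step 3: $|V_\xi|\leq1$ for every $\xi$.} Otherwise $S_\xi\neq\emptyset$. For small $\varepsilon>0$ and large $n$, the plane $\ip\cdot\xi=-\varepsilon x_0$ determines the split of $\Gamma$ with sides $V_\xi$ and $V\setminus V_\xi$. Let $E'$ be the set of edges from $S_\xi$ to $V\setminus V_\xi$. Their limits start at $\xi$ and enter $\Hy$, so we are in case $(\mathrm B)$ of Lemma~\ref{L41}.

If $V_\xi=S_\xi$, then Lemma~\ref{L41}$(a)$ shows that the split is trivial, which contradicts Step 2.

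Suppose instead that $V_\xi=S_\xi\cup\{a\}$. The polytope $Q_\infty$ contains $p_a$, $\xi$ and a point where $\ip\cdot\xi<0$. If it were a segment, it would meet $\Hy$ and have $\xi$ as an interior point, contrary to Lemma~\ref{L42}. So $\dim Q_\infty\geq2$. It follows that $Q_\infty\cap\xi^\perp$ contains a point other than $\xi$: either $p_a$ is such a point, or $\xi^\perp$ passes through the relative interior of $Q_\infty$. Thus Lemma~\ref{L41}$(b)$ applies to $E'$.

Let $S$ be a component of the subgraph induced by $S_\xi$. Since $\Gamma-a$ is connected, every other component is adjacent to the connected set $V\setminus V_\xi$. Hence $S$ is one side of a split of $\Gamma-a$ whose edges all lie in $E'$. Its weight is at most $\pi$, so it is trivial by \cd{r2}. The vertex forming a side by itself then has at most one edge outside $E'$, namely an edge to $a$. This contradicts Lemma~\ref{L41}$(b)$.

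\medskip
\emph{Step 4: conclusion.} A segment that misses $\Hy$ lies in some half-space $\{\ip\cdot\xi\geq0\}$. By Step 3, every segment between two limit vertices therefore meets $\Hy$, and Lemma~\ref{L43} applies. In alternative $(ii)$, at most one vertex of $Q_n$ is non-finite and all limiting vertex sums are at most $2\pi$. Moreover $\rho(Q_n)\to0$ if the $Q_n$ are compact. This is incompatible with both $(a)$ and $(b)$. So $Q_\infty$ has type $P$ and all its edges meet $\Hy$, as required.

\medskip
Finally, suppose that the $Q_n$ are compact and $\rho(Q_n)\to0$. Let $v$ be a vertex attaining the minimum in the definition of $\rho$. Place another vertex at the origin and magnify by $1/\rho(Q_n)$. The vertices other than $v$ converge to a subset of $\R^3$ of diameter $1$, and $v$ converges to a point of $\R^3$ or to a point at infinity. So Lemma~\ref{L43} applies with $\mathbb X=\R^3$. Alternative $(ii)$ is excluded by the minimality of $v$. Hence $Q_\infty$ is a Euclidean polyhedron of type $P$, and by $(*)$ its angle function is $\alpha$.
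\end{proof}

It remains to prove the proposition used in Theorem~\ref{T1}$(b)$. The dimension count in its proof is the one behind Smilansky's theorem~\cite{Smilansky} that a $3$-polytope with more vertices than faces is Minkowski decomposable.

\begin{proposition}\label{P51}
If $|V|>|F|$, then no Euclidean polyhedron of type $P$ has its angle function in $W$.
\end{proposition}
\begin{proof}
Suppose there is one. Displace its face planes parallel to themselves, keeping the planes at each vertex of $\R^3$ concurrent. By Euler's formula, the space of such systems of planes has dimension at least
\[
|F|-\sum\nolimits_{v\in V}(\deg v-3)=|V|-|F|+4\geq5.
\]
The signed lengths of the bounded edges are linear functions on this space, and they all vanish only when the planes pass through one point. So the length vectors form a linear space of dimension at least $2$. It contains a positive vector, and hence also a nonzero nonnegative vector with a zero entry.

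Move along the segment from the first vector to the second. While all lengths are positive, we have polyhedra of type $P$ with the same face normals, and thus the same angles. In the limit some bounded edges collapse, but not all.

Apply Lemma~\ref{L43} with $\mathbb X=\R^3$. Alternative $(i)$ fails, so $(ii)$ holds. There must be an exceptional vertex, and its sum is $2\pi$, so it is the vertex at infinity. But then all bounded edges collapse, a contradiction.
\end{proof}

\section{Some questions}\label{S6}
We end with three problems that our results do not settle.

\medskip
1. \textbf{Uniqueness}. We have obtained uniqueness only when all vertices are finite or none is, by quoting~\cite{LX} and~\cite{BB}. Does every $\alpha\in W$ have at most one realization? Without some condition the answer is negative. Pyramids over a quadrilateral with hyperideal apex, and with base in the polar plane of the apex, can be deformed without changing their angles. These examples violate \cd{r2}.

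\medskip
2. \textbf{The Euclidean condition}. We proved \cd{e} to be necessary when all vertices are finite. Is it also necessary when one vertex is ideal and the others are finite? This is the only case in which Theorem~\ref{T1} does not give a necessary and sufficient criterion on $W$. Outside $W$ there are many realizable functions, and Theorem~\ref{T2} shows that all of them involve compact edges.

\medskip
3. \textbf{Other manifolds}. Schlenker~\cite{Schlenker} extended the theorem of Bao-Bonahon to hyperbolic $3$-manifolds with polyhedral boundary. Do Theorems~\ref{T1} and~\ref{T2} extend in the same way, with splits replaced by the boundaries of properly embedded disks?

\end{document}
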